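# Stable and causal frames for Hall magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that parity-invariant first-order magnetohydrodynamics can be made stable and causal without imposing charge conjugation symmetry. The theory may contain Hall resistivity, Hall viscosities and hydrostatic terms of any size, together with any number of conserved particle currents. We first show that a Hall resistivity alone, however small, makes the charge-symmetric frames considered so far ill-posed. We then construct a two-parameter family of frames in which all modes decay, at every wavelength, angle and boost, and all characteristic speeds are real and subluminal. The construction applies at any nonzero field strength, given positive dissipation and a thermodynamically stable equation of state with subluminal ideal waves and nonzero Grüneisen coefficient. In these frames the nonlinear equations have unique local solutions, which propagate causally. The proofs are analytic and no new degrees of freedom are introduced.

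## 1 Introduction

In a plasma of electrons and ions, the two signs of charge respond differently to a magnetic field. Magnetohydrodynamics (MHD) records this asymmetry through a Hall resistivity, responsible for whistler waves and Hall drift, and two Hall viscosities. In a strongly magnetised plasma these coefficients can exceed their dissipative counterparts [1]. When MHD is written in terms of a conserved stress tensor and a two-form current [2–4], parity invariance leaves 12 first-order coefficients: 7 dissipative, 3 of Hall type and 2 hydrostatic. Only the first 7 survive if charge conjugation is also imposed.

First-order relativistic hydrodynamics is unstable and acausal in the Landau frame [5]. This can be cured by redefining the hydrodynamic variables out of equilibrium, as shown by Bemfica, Disconzi, Noronha and Kovtun [6, 7] and, in a related approach, by Freistühler and Temple [8]. The method has been extended to chiral fluids [9]. Armas [10] recently gave frames for isotropic neutral and charged fluids with arbitrary equation of state and transport.

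Less is known for MHD. Armas and Camilloni [11] derived stability and causality conditions for the theory with 7 coefficients, and solved them numerically for one holographic plasma at weak field. They listed Hall drift, baryon currents, strong fields and nonlinear evolution as open problems. Hoult and Kovtun [12] added a particle current and showed that causality of the nonlinear characteristics follows from the linearised analysis. Lier, Armas and Porth [13] implemented a frame for an ultra-relativistic plasma and monitored its front velocities in simulations. None of these three works includes Hall transport.

Our aim is to treat the full parity-invariant theory. Hall terms cannot be handled as a small correction, because they turn degenerate characteristic speeds complex. We resolve this by giving the velocity and the thermodynamic variables different relaxation times. The second-order part of the equations then only needs to be symmetric with respect to unequal weights, and we show that every Hall term can be brought into such a form by a change of frame.

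Several tools come from earlier work. Symmetric second-order systems were used in [8, 14, 15], and our relaxation terms resemble those of Jin and Xin [16]. Trading Hall viscosity for a vorticity-dependent pressure is familiar from two-dimensional fluids [17]. The weighted symmetrisation of the Hall terms, and the resulting existence theorem, are to our knowledge new.

Sec. 2 sets up the theory and our assumptions. Sec. 3 exhibits the Hall instability and gives a sufficient criterion for stability and causality. Sec. 4 constructs the frames, and Sec. 5 discusses their limitations. App. A verifies the frame transformations, App. B treats moving equilibria, and App. C treats the nonlinear equations.

## 2 Hall magnetohydrodynamics in a general frame

In this section we write the theory in a form adapted to changes of frame. We work in flat spacetime without external currents.

### 2.1 Equations of motion

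We consider the conservation laws
$$
\partial_\mu T^{\mu\nu}=0,\qquad \partial_\mu J^{\mu\nu}=0,\qquad \partial_\mu J^\mu_a=0,\qquad a=1,\dots,N, \tag{2.1}
$$
where $N\ge0$ is the number of particle currents. At ideal order
$$
T^{\mu\nu}=w\,u^\mu u^\nu+p\,g^{\mu\nu}-\mu\rho\,h^\mu h^\nu,\qquad J^{\mu\nu}=2\rho\,u^{[\mu}h^{\nu]},\qquad J_a^\mu=n_au^\mu .
$$
Here $h^\mu$ is the unit vector along the field, $dp=s\,dT+\rho\,d\mu+n_a\,d\mu_a$ and $w=\epsilon+p=Ts+\mu\rho+\mu_an_a$. We write $w_\parallel=w-\mu\rho$ and $p_\parallel=p-\mu\rho$.

First-order corrections are linear in gradients, so they are fixed by their linearisation around each uniform state. Conversely, a linear constitutive relation that is invariant under rotations about $h$, with smooth state-dependent coefficients, defines a covariant one. It is enough to replace $\partial_t$ by $u\cdot\partial$ and $\nabla$ by the gradient orthogonal to $u$. We can therefore specify frames at the linear level.

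Take a state at rest with $h=\hat z$. The perturbations are $\psi=(v,\phi)$, with $v=\delta u$ and
$$
\phi=(\nu_0,\nu_a,H),\qquad \nu_0=\delta T/T,\quad \nu_a=T\delta(\mu_a/T),\quad H=T\delta(\mu h/T).
$$
The densities are $(\delta\epsilon,\delta n_a,B)=\chi\phi$, where $B=\delta(\rho h)$ and $\chi$ is the symmetric susceptibility matrix. Its magnetic block is $\chi_H=\mathrm{diag}(\rho/\mu,\rho/\mu,\partial\rho/\partial\mu)$.

We use the abbreviations
$$
\tilde X=h\times X,\qquad \tilde\nabla=h\times\nabla,\qquad j=\nabla\times H,\qquad \Omega=h\cdot\nabla\times v .
$$
An index $A$ runs over $0,\dots,N$. We set $W_0=W=\mathrm{diag}(w,w,w_\parallel)$ and $W_a=n_a\mathbb 1$, and denote the transverse and longitudinal entries of $W_A$ by $n_A$ and $n_A^\parallel$. Define
$$
\mathcal Cv=(\nabla\cdot W_Av,\ \rho\nabla\times\tilde v),\qquad \mathcal C^*\phi=\sum_AW_A\nabla\nu_A+\rho\,\tilde j .
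$$
With $\Delta=\mathbb 1-hh$, the ideal stress and its divergence are
$$
\Sigma[\phi]=\delta p\,\Delta+\delta p_\parallel\,hh-\mu(B_\perp h+hB_\perp),\qquad \nabla\cdot\Sigma[\phi]=\mathcal C^*\phi-\mu h\,\nabla\cdot B. \tag{2.2}
$$
The ideal equations are thus $\nabla\cdot B=0$ together with
$$
\mathcal I_v\equiv W\dot v+\mathcal C^*\phi=0,\qquad \mathcal I_\phi\equiv\chi\dot\phi+\mathcal Cv=0. \tag{2.3}
$$

Under $\nabla\to ik$ we have $\mathcal C\to iC(k)$ and $\mathcal C^*\to iC(k)^T$, with $C$ real. We introduce the symmetric matrices
$$
\mathsf A_0=\begin{pmatrix}W&0\\0&\chi\end{pmatrix},\qquad \mathsf A(k)=\begin{pmatrix}0&C^T\\C&0\end{pmatrix},\qquad \mathsf L(\omega,k)=\omega\mathsf A_0+\mathsf A(k).
$$
An *ideal wave* consists of real $(\omega,k)\ne0$ and real $\psi\neq0$ with $\mathsf L\psi=0$ and $k\cdot B=0$. We call $V$ the largest ideal phase velocity, so that $C^T\chi^{-1}C\le V^2k^2W$.

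### 2.2 Constitutive relations

We denote the first-order corrections to the densities $(\delta\epsilon,\delta n_a,B)$ by $(\mathcal A_0,\mathcal A_a,\mathcal N)$. The corrections to the fluxes $W_Av$ are $\mathcal Q_A$, the correction to the stress is the symmetric tensor $\Pi$, and the correction to $J^{ij}$ is $-\epsilon^{ijk}e_k$. Eqs. (2.1) become
$$
\begin{aligned}
R_v&\equiv\mathcal I_v-\mu h\nabla\cdot B+\dot{\mathcal Q}_0+\nabla\cdot\Pi=0,\\
R_A&\equiv\mathcal I_A+\dot{\mathcal A}_A+\nabla\cdot\mathcal Q_A=0,\\
R_H&\equiv\mathcal I_H+\dot{\mathcal N}+\nabla\times e=0,
\end{aligned}
\qquad\quad \nabla\cdot(B+\mathcal N)=0. \tag{2.4}
$$

In the Landau frame $\mathcal A_A=\mathcal N=\mathcal Q_0=0$ and no time derivatives appear in the corrections. Parity then allows $\Pi$ to depend only on $\nabla v$, and $\mathcal Q_a,e$ only on $\nabla\phi$. We call a term *even* or *odd* according to the number of Levi-Civita tensors in its covariant form.

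Let $\sigma_{ij}=\partial_{(i}v_{j)}$. We write $\sigma_\perp=\nabla_\perp\cdot v$, $\sigma_\parallel=\partial_zv_z$, $\sigma_h=(\sigma h)_\perp$, and $\sigma_T$ for the transverse traceless part. The even terms, after imposing Onsager's relations, are those of [11, 12], here for $N$ currents:
$$
\begin{aligned}
\Pi&=-(\zeta_\perp\sigma_\perp+\zeta_\times\sigma_\parallel)\Delta-(\zeta_\times\sigma_\perp+\zeta_\parallel\sigma_\parallel)hh-2\eta_\perp\sigma_T-2\eta_\parallel(h\sigma_h+\sigma_hh),\\
e&=r_\perp j_\perp+r_\parallel j_zh+\gamma_a\tilde\nabla\nu_a,\\
\mathcal Q_a&=-s^\perp_{ab}\nabla_\perp\nu_b-s^\parallel_{ab}\,h\,\partial_z\nu_b+\gamma_a\tilde j ,
\end{aligned} \tag{2.5}
$$
with symmetric $s^\perp$ and $s^\parallel$. They contribute a formally self-adjoint operator to (2.4).

The odd terms include the Hall terms
$$
\Pi=-2\tilde\eta_\perp\,h\times\sigma_T-2\tilde\eta_\parallel(h\tilde\sigma_h+\tilde\sigma_hh),\qquad e=\tilde r\,\tilde j . \tag{2.6}
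$$
They also include the hydrostatic terms of [4] and, for $N>0$, Hall and thermoelectric particle transport. We allow all of these, and will not need their explicit form. We write $\mathsf D(k)$ for the symbol of the full second-order operator in the Landau frame.

### 2.3 Frame transformations

Two operations leave the physical content of a first-order theory unchanged.

A *shift* of the fields by one-derivative terms $(\delta v,\delta\phi)$ adds
$$
\chi\,\delta\phi\ \text{ to }(\mathcal A_A,\mathcal N),\qquad \Sigma[\delta\phi]\ \text{ to }\Pi,\qquad W_A\delta v\ \text{ to }\mathcal Q_A,\qquad \rho\,h\times\delta v\ \text{ to }e. \tag{2.7}
$$
A *substitution* adds components of the ideal equations to any of the corrections.

Suppose we use only shifts with $\nabla\cdot\delta B=0$ and substitutions of $\mathcal I_v,\mathcal I_\phi$. By (2.2), the symbol of the second-order operator then changes according to
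$$
\mathsf D\ \to\ \mathsf D+\mathsf L\mathsf N_1+\mathsf N_2\mathsf L, \tag{2.8}
$$
with $\mathsf N_{1,2}$ linear in $(\omega,k)$. Its quadratic form on ideal waves is unchanged.

### 2.4 Entropy inequalities

The dissipative terms produce entropy at the rate $\mathcal P/T$, where
$$
\begin{aligned}
\mathcal P&=\zeta_\perp\sigma_\perp^2+2\zeta_\times\sigma_\perp\sigma_\parallel+\zeta_\parallel\sigma_\parallel^2+2\eta_\perp|\sigma_T|^2+4\eta_\parallel|\sigma_h|^2+\mathcal P_j,\\
\mathcal P_j&=r_\perp j_\perp^2+r_\parallel j_z^2+s^\perp_{ab}\nabla_\perp\nu_a\cdot\nabla_\perp\nu_b+s^\parallel_{ab}\partial_z\nu_a\partial_z\nu_b+2\gamma_a\,j\cdot\tilde\nabla\nu_a .
\end{aligned}
$$
We assume that the equation of state and transport coefficients are smooth and satisfy the following.

- **(A1)** $T,\mu,\rho,w_\parallel>0$, the matrix $\chi$ is positive definite, and $p_\epsilon\equiv(\partial p/\partial\epsilon)_{\rho,n_a}\ne0$.
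- **(A2)** $V<1$.
- **(A3)** $\eta_\perp,\eta_\parallel,\zeta_\parallel>0$, $\zeta_\perp\zeta_\parallel\ge\zeta_\times^2$, the form $\mathcal P_j$ is positive definite, and the odd terms produce no entropy.

For $N=0$, the condition $p_\epsilon\neq0$ is the inequality $\mathcal V^4>0$ of [11]. The bulk viscosities may saturate their bound, as they do in the example studied there. No bound is placed on the odd coefficients.

The only consequence of (A3) that we need is
$$
\psi^T\mathsf D(k)\psi>0\qquad\text{for every ideal wave.} \tag{2.9}
$$
To derive it, note first that the left-hand side equals $\mathcal P$ evaluated with $\nabla\to k$. For (2.5) this follows by integrating by parts. The terms (2.6) have an antisymmetric symbol and drop out.

For general odd terms, average the entropy balance over a wavelength, at second order in the amplitude of the wave. The canonical entropy current yields the left-hand side of (2.9). A non-canonical one-derivative current can be written with spatial derivatives only, using the ideal equations. The linear part of its density then averages to zero, and the quadratic part has a time-independent average, so it does not contribute.

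Now suppose that $\mathcal P=0$ on an ideal wave. We have $k\neq0$, since $\mathsf L(\omega,0)$ is invertible for $\omega\ne0$. The condition $\sigma_T=0$ forces $k_\perp=0$ or $v_\perp=0$, and hence $\sigma_\perp=0$. Then $\sigma_\parallel=0$, so $\sigma=0$ and $v=0$. Also $\nu_a=0$ and $k\times H=0$. The equation $\mathcal I_v=0$ now gives $\nu_0=0$. Finally, $k\cdot B=k\cdot\chi_HH=0$ with $H$ parallel to $k$ gives $H=0$. Thus $\psi=0$, a contradiction, which proves (2.9).

## 3 Constraints from stability and causality

We consider perturbations proportional to $e^{\lambda t+ik\cdot x}$. Stability means $\mathrm{Re}\,\lambda<0$ for all real $k\ne0$, in every inertial frame. Causality of the modes means that the characteristic speeds are real and smaller than one.

### 3.1 Instability of charge-symmetric frames

Take any frame containing only even terms, such as those of [11], and add the Hall terms (2.6). For $k$ along $h$, the transverse components of $v$ and $H$ decouple. On the circular polarisation for which $h\times$ acts as $i$, the equations have the matrix
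$$
\begin{pmatrix}w\lambda+G_v\lambda^2+(a_v+i\tilde\eta_\parallel)k^2&ik(-\rho+b_1\lambda)\\ ik(-\rho+b_2\lambda)&\frac\rho\mu\lambda+G_H\lambda^2+(a_H+i\tilde r)k^2\end{pmatrix},
$$
where $G_{v,H}$, $a_{v,H}$ and $b_{1,2}$ are real. The gapped modes exist and decay only if $G_v,G_H>0$. In the notation of [11], $G_v=-k_2$ and $G_H=-n_2$.

At large $k$ the determinant becomes a quadratic equation for $\lambda^2/k^2$. The sum of its two roots has imaginary part
$$
-\left(\tilde\eta_\parallel/G_v+\tilde r/G_H\right). \tag{3.1}
$$
If this is nonzero, one root is not real, and one of its square roots has positive real part. The corresponding mode has a growth rate proportional to $|k|$, so the initial value problem is ill-posed. In particular, this happens in every such frame when $\tilde r\neq0$ and $\tilde\eta_\parallel=0$.

### 3.2 A sufficient criterion

Consider a system with matrix
$$
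\mathsf P(\lambda,k)=\lambda\mathsf A_0+i\mathsf A(k)+\lambda^2\mathsf G+i\lambda\mathsf M(k)+\mathsf K(k).
$$
Here $\mathsf G,\mathsf M,\mathsf K$ are real and of degree $0,1,2$ in $k$. By parity, $\mathsf G$ and $\mathsf K$ do not mix $v$ with $\phi$. The symbol of the second-order part is
$$
\mathsf S(\omega,k)=-\omega^2\mathsf G-\omega\mathsf M+\mathsf K .
$$
Let $\Lambda$ be a positive multiple of the identity on each of the blocks $v$ and $\phi$, and write $\langle\mathsf X\rangle=\psi^\dagger\mathsf X\psi$. We impose four conditions for real $(\omega,k)\neq0$.

- **(C1)** $\Lambda\mathsf S$ is symmetric.
- **(C2)** $\Lambda\mathsf S$ is negative definite for $|\omega|\ge|k|$.
- **(C3)** The symmetric part $\mathsf Q$ of $\omega\Lambda\mathsf L+\mathsf S$ is positive definite.
- **(C4)** $\langle\mathsf A_0+\Lambda\mathsf K\rangle\ge|\mathrm{Im}\langle\mathsf M+\Lambda\mathsf A\rangle|$ for all complex $\psi$.

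The first two conditions imply that $\mathsf G$ is symmetric and positive. Since $\mathsf K=\mathsf Q(0,k)$, it is positive for $k\ne0$.

*Causality.* Suppose that $\mathsf S(\omega,k)\psi=0$, with $k\neq0$ real and $\omega$ complex. Then $\omega$ is a root of the real quadratic polynomial $\langle\Lambda\mathsf S(\cdot,k)\rangle$. This polynomial is positive at $0$ and negative at $\pm|k|$. Hence $\omega$ is real and $0<|\omega|<|k|$.

*Stability.* Write $\lambda=\gamma+i\omega$. By (C1), the term $i|\lambda|^2\langle\Lambda\mathsf M\rangle$ is purely imaginary. Expanding the remaining terms gives
$$
\begin{aligned}
\mathrm{Re}\,\langle(1+\bar\lambda\Lambda)\mathsf P\rangle=\langle\mathsf Q(\omega,k)\rangle+\gamma\Big[&\langle\mathsf A_0+\Lambda\mathsf K\rangle-\mathrm{Im}\langle\mathsf M+\Lambda\mathsf A\rangle\\
&+|\lambda|^2\langle\Lambda\mathsf G\rangle+\gamma\langle\mathsf G+\Lambda\mathsf A_0\rangle\Big].
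\end{aligned} \tag{3.2}
$$
For $\gamma\ge0$ and $k\ne0$, the right-hand side is positive by (C3) and (C4), so $\mathsf P\psi\ne0$. At $k=0$ the roots of $\det\mathsf P$ are zero or negative. App. B extends stability to every inertial frame.

Conditions (C1)–(C4) therefore guarantee both stability and causality, with no need to separate the Alfvén and magnetosonic channels.

## 4 Analysis of a general equation of state

We now build frames that meet this criterion. They depend on a relaxation time $\tau$ and a ratio $\kappa$.

> **Theorem.** Consider a compact set of states on which (A1)–(A3) hold. Choose $1<\kappa\le2$ with $\kappa V^2<1$ on this set. There is a $\tau_0$ such that, for every $\tau\ge\tau_0$, the frame obtained from the Landau frame by the transformations of Secs. 4.1 and 4.2 has the following properties.
>
> (a) Around each of these states, every mode with nonzero real wave vector decays, in every inertial frame.
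>
> (b) All characteristic speeds are real and smaller than the speed of light.
>
> (c) Let $\Psi=(T,\mu_a,u^i,\mu h^i/T)$, and let $\Psi_0$ be a uniform state in the set. Take initial data with states in the set, with $(\Psi-\Psi_0,\partial_t\Psi)\in H^s\times H^{s-1}(\mathbb R^3)$ for some $s>7/2$, and with $\partial_iJ^{i0}=0$. Then the nonlinear equations (2.1) have a unique local solution in this class. Its value at a point depends only on the data in the causal past of that point.

We prove (a) and (b) in this section, and (c) in App. C.

### 4.1 Relaxation terms

We perform the shift and substitution
$$
\begin{gathered}
\delta v=\tau\,(\dot v-W^{-1}\mathcal C^*\phi),\qquad \delta\phi=\tau\,(\kappa\dot\phi-\chi^{-1}\mathcal Cv),\\
\Pi\to\Pi-\tau(\kappa-1)\,\Sigma[\chi^{-1}\mathcal I_\phi].
\end{gathered} \tag{4.1}
$$
The total addition to $\Pi$ is $\tau\Sigma[\dot\phi-\kappa\chi^{-1}\mathcal Cv]$. By (2.2) and (2.7), the equations acquire the terms
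$$
\begin{aligned}
R_v:&\quad\tau\,(W\ddot v-\kappa\,\mathcal C^*\chi^{-1}\mathcal Cv)-\tau\mu h\,\nabla\cdot\dot B,\\
R_\phi:&\quad\tau\,(\kappa\chi\ddot\phi-\mathcal CW^{-1}\mathcal C^*\phi).
\end{aligned} \tag{4.2}
$$
The velocity thus has relaxation time $\tau$, and the remaining variables have relaxation time $\kappa\tau$.

The transformations of Sec. 4.2 add only curls to $\mathcal N$. The constraint in (2.4) is therefore
$$
(1+\kappa\tau\partial_t)\,\nabla\cdot B=0 . \tag{4.3}
$$
A mode either has $\lambda=-1/(\kappa\tau)$ in the rest frame, or has $k\cdot B=0$. Modes of the first kind do not propagate and decay in every inertial frame.

For modes of the second kind we may add or drop terms proportional to $\nabla\cdot B$. We drop those in $R_v$, and add $-\alpha\tau\chi(0,\nabla\nabla\cdot B)$ to $R_\phi$, where $\alpha>0$ obeys $\alpha\chi_H\le\mathbb 1$. Define $b=\chi(0,k)$, so that $b^T\phi=k\cdot B$. The terms proportional to $\tau$ then have symbol $\tau\mathsf S_0$, with
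$$
\mathsf S_0=\begin{pmatrix}-\omega^2W+\kappa C^T\chi^{-1}C&0\\0&-\kappa\omega^2\chi+CW^{-1}C^T+\alpha bb^T\end{pmatrix}. \tag{4.4}
$$
We choose
$$
\Lambda=2\tau\,\mathrm{diag}(1,\kappa).
$$
Both (4.4) and the even terms (2.5) satisfy (C1). It remains to arrange the same for the odd terms.

### 4.2 Symmetrising the odd terms

We consider odd contributions of the form
$$
\begin{aligned}
R_v:&\quad c_1\tilde\nabla(\nabla_\perp\cdot v)+c_2\nabla_\perp\Omega+c_3\partial_z^2\tilde v+c_4\tilde\nabla\partial_zv_z+c_5h\,\partial_z\Omega\\
&\quad+\partial_t\Big(\sum_Ax_A\tilde\nabla\nu_A+x_\perp j_\perp+x_\parallel j_zh\Big),\\
R_A:&\quad y_A\dot\Omega+g_A\partial_zj_z,\\
R_H:&\quad\nabla\times\Big(y_\perp\dot v_\perp+y_\parallel\dot v_zh+\sum_Ag'_Ah\,\partial_z\nu_A+g''h\,\partial_zH_z+r\,\tilde j\Big).
\end{aligned} \tag{4.5}
$$
App. A shows that the most general odd terms in the Landau frame take this form, with all $x$ and $y$ equal to zero. It also shows that (4.5) satisfies (C1) exactly when
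$$
\begin{gathered}
r=g''=c_3=0,\qquad c_1=c_2,\qquad c_4=c_5,\qquad g_A+g'_A=0,\\
x_A=\kappa y_A,\qquad x_\perp=-\kappa y_\perp,\qquad x_\parallel=-\kappa y_\parallel .
\end{gathered} \tag{4.6}
$$

The following transformations preserve the form (4.5). The parameters $m$ are independent in each row. Subscripts $\epsilon,\rho$ on $p$ and $p_\parallel$ denote derivatives at fixed values of the other densities.

| | Transformation | Increments of the coefficients |
|---|---|---|
| T1 | Add $m(\mathcal I_v)_\perp$ to $e$ | $\delta r=m\rho$, $\ \delta y_\perp=mw$, $\ \delta g'_A=-mn_A$ |
| T2 | Shift $v$ by $\frac mw\tilde\nabla H_z$, and add $-\frac{m\mu}\rho(h\tilde{\mathcal I}_H+\tilde{\mathcal I}_Hh)$ to $\Pi$ | $\delta g''=m\rho/w$, $\ \delta c_3=-\delta c_5=m\mu$, $\ \delta x_\parallel=-\delta x_\perp=m$ |
| T3 | Shift $\epsilon$ by $m_0\Omega$ and $B$ by $\nabla\times(m_\perp v_\perp+m_\parallel v_zh)$ | $\delta c_2=m_0p_\epsilon+m_\perp p_\rho$, $\ \delta c_3=-\mu m_\perp$, $\ \delta c_4=\mu m_\parallel$, $\ \delta c_5=m_0p_{\parallel\epsilon}+m_\perp(p_{\parallel\rho}+\mu)$, $\ \delta y_{0,\perp,\parallel}=m_{0,\perp,\parallel}$ |
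| T4$_A$ | Shift $v$ by $\frac mw\tilde\nabla\nu_A$ | $\delta x_A=m$, $\ \delta g'_A=m\rho/w$ |
| T5 | Add $m(\mathcal I_v)_zh$ to $e$ | $\delta y_\parallel=mw_\parallel$, $\ \delta g'_A=mn_A^\parallel$ |
| T6$_a$ | Add $\frac mw\tilde{\mathcal I}_v$ to $\mathcal Q_a$ | $\delta y_a=-m$, $\ \delta g_a=m\rho/w$ |
| T7 | Shift $v$ by $W^{-1}\hat mj$, and add $-\hat mW^{-1}\mathcal I_v$ to $e$, with $\hat m=\mathrm{diag}(m_\perp,m_\perp,m_\parallel)$ | $\delta x_{\perp,\parallel}=-\delta y_{\perp,\parallel}=m_{\perp,\parallel}$, $\ \delta g_A=-\delta g'_A=\frac{n^\parallel_Am_\parallel}{w_\parallel}-\frac{n_Am_\perp}w$ |

We solve (4.6) in seven steps. By the table, no step disturbs a condition obtained earlier.

1. T1 sets $r=0$.
2. T2 sets $g''=0$.
3. In T3, $m_\perp$ sets $c_3=0$. Then $m_0$ sets $c_1=c_2$, using $p_\epsilon\ne0$. Then $m_\parallel$ sets $c_4=c_5$.
4. T4$_0$ sets $x_0=\kappa y_0$.
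5. T5 sets $g_0+g'_0=0$.
6. For each $a\geq 1$, apply T4$_a$ and T6$_a$ with parameters $m$ and $m'$. They change $g_a+g'_a$ by $(m+m')\rho/w$ and $x_a-\kappa y_a$ by $m+\kappa m'$. Since $\kappa\ne1$, both quantities can be set to zero.
7. T7 changes $x_{\perp,\parallel}+\kappa y_{\perp,\parallel}$ by $(1-\kappa)m_{\perp,\parallel}$, so it fixes the last two conditions.

The parameters found in this way are linear in the odd coefficients, smooth in the state and independent of $\tau$. The complete symbol is therefore
$$
\mathsf S=\tau\mathsf S_0+\mathsf S_1, \tag{4.7}
$$
where $\mathsf S_1$ is independent of $\tau$ and has the form (2.8). Condition (C1) holds exactly.

### 4.3 Stability and causality

We verify the other three conditions for large $\tau$. For a positive matrix $Y$ we write $|x|_Y^2=x^\dagger Yx$. All bounds below are uniform on the compact set of states.

*Condition (C2).* Let $|\omega|\ge|k|$. The upper block of $\mathsf S_0$ is negative because $\kappa V^2<1$.

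For the lower block, $b^T\chi^{-1}C=0$ because a curl has no divergence. The two positive terms therefore act on orthogonal subspaces in the metric $\chi$. They are bounded by $V^2k^2\chi$ and $k^2\chi$ respectively, so the lower block is negative because $\kappa>1$.

On the compact set $\{\omega^2+k^2=1,\ |\omega|\ge|k|\}$, the term $\tau\mathsf S_0$ dominates $\mathsf S_1$ for large $\tau$. This gives (C2).

*Condition (C3).* For real $\psi$, Eqs. (4.4) and (4.7) give
$$
\psi^T\mathsf Q\psi=\tau\,\mathcal X+\psi^T\mathsf S_1\psi, \tag{4.8}
$$
where
$$
\mathcal X=|\omega Wv+C^T\phi|^2_{W^{-1}}+\kappa\,|\omega\chi\phi+Cv|^2_{\chi^{-1}}+\alpha\,(k\cdot B)^2 .
$$
The form $\mathcal X$ is nonnegative and vanishes only on ideal waves. There, $\psi^T\mathsf S_1\psi=\psi^T\mathsf D\psi>0$ by (2.8) and (2.9).

Restrict to the compact set $\omega^2+k^2=|\psi|^2=1$. The last term in (4.8) is positive on a neighbourhood of the zeros of $\mathcal X$. Outside that neighbourhood, $\mathcal X$ has a positive lower bound. Hence (C3) holds for all $\tau\geq\tau_1$, for some $\tau_1$.

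*Condition (C4).* Write $\mathsf K=\tau\mathsf K_0+\mathsf K_1$. By (C3), $\tau_1\mathsf K_0+\mathsf K_1\ge ck^2$ for some $c>0$. For $\tau\ge2\tau_1$ it follows that
$$
\langle\Lambda\mathsf K\rangle\ge\tau^2\left(|Cv|^2_{\chi^{-1}}+|C^T\phi|^2_{W^{-1}}\right)+2c\tau k^2|\psi|^2 .
$$
Since $\kappa-1\le1$,
$$
\begin{aligned}
|\mathrm{Im}\langle\Lambda\mathsf A\rangle|&\le2\tau|v^\dagger C^T\phi|\le\tau|v|_W|C^T\phi|_{W^{-1}}+\tau|\phi|_\chi|Cv|_{\chi^{-1}}\\
&\le\tfrac12\langle\mathsf A_0\rangle+\tfrac12\tau^2\left(|Cv|^2_{\chi^{-1}}+|C^T\phi|^2_{W^{-1}}\right).
\end{aligned}
$$
The matrix $\mathsf M$ does not depend on $\tau$, so $|\langle\mathsf M\rangle|\le\frac12\langle\mathsf A_0\rangle+c'k^2|\psi|^2$ for a fixed $c'$. Thus (C4) holds once $2c\tau\ge c'$.

Together with Sec. 3.2 and (4.3), this proves parts (a) and (b).

### 4.4 An explicit frame

Take $N=0$, with the 7 dissipative coefficients and the 3 Hall coefficients (2.6). In the Landau frame, the nonzero coefficients in (4.5) are
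$$
c_2=-c_1=\tilde\eta_\perp,\qquad c_5=-c_4=-c_3=\tilde\eta_\parallel,\qquad r=\tilde r .
$$
The seven steps lead to the parameters
$$
\begin{gathered}
f_\perp=-\frac{\tilde\eta_\parallel}\mu,\qquad f_0=-\frac{2\tilde\eta_\perp+p_\rho f_\perp}{p_\epsilon},\qquad f_\parallel=\frac{\tilde\eta_\parallel+p_{\parallel\epsilon}f_0+p_{\parallel\rho}f_\perp}\mu,\\
g=\frac{w\tilde r}\rho+\frac{\kappa\rho f_0}w,\qquad \xi_\perp=\frac\kappa{\kappa-1}\Big(f_\perp-\frac{w\tilde r}\rho\Big),\qquad \xi_\parallel=\frac\kappa{\kappa-1}(f_\parallel-g).
\end{gathered}
$$
With $\hat\xi=\mathrm{diag}(\xi_\perp,\xi_\perp,\xi_\parallel)$, the frame consists of (4.1) together with
$$
\begin{gathered}
\delta v=W^{-1}\big(\kappa f_0\tilde\nabla\nu_0+\hat\xi j\big),\qquad \delta\epsilon=f_0\Omega,\qquad \delta B=\nabla\times(f_\perp v_\perp+f_\parallel v_zh),\\
e\to e-\frac{\tilde r}\rho(\mathcal I_v)_\perp-\frac g{w_\parallel}(\mathcal I_v)_zh-\hat\xi W^{-1}\mathcal I_v .
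\end{gathered} \tag{4.9}
$$

This example shows why the relaxation times must differ. The whistler correction to Alfvén waves along the field is proportional to $\tilde\eta_\parallel/w+\mu\tilde r/\rho$. In the frame (4.9) it is carried by the mixed terms, through
$$
x_\perp+y_\perp=-\frac w\mu\left(\frac{\tilde\eta_\parallel}w+\frac{\mu\tilde r}\rho\right).
$$
Symmetry with equal weights would force this sum to vanish. With $\kappa\ne1$ it can take any value.

## 5 Discussion

We have shown that parity-invariant first-order MHD admits stable and causal frames under assumptions (A1)–(A3), and that the nonlinear initial value problem can be solved in them. This replaces the numerical search of [11] by a construction valid for general equations of state and field strengths. It also brings Hall transport and particle currents into the theory. Ambipolar diffusion is included, since $r_\perp/r_\parallel$ is unrestricted. By Sec. 3.1, the Hall case cannot in general be reached by adding Hall terms to a frame for the charge-symmetric theory.

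Our frames are not thermodynamic frames. For example, (4.1) contains $\dot v-\nabla\nu_0$, which need not vanish in a rotating or accelerating equilibrium. They therefore lie outside the 28-parameter class of [11], even without Hall terms. Non-thermodynamic frames were also used in [10]. Uniform equilibria are exact solutions, while inhomogeneous ones are reproduced to the order of the gradient expansion. We do not know whether thermodynamic frames exist for arbitrary Hall coefficients.

We have not optimised $\tau_0$, and our choice of parameters degenerates as $V\to1$ or $p_\epsilon\to0$. The theorem does not cover magnetic nulls, parity-violating transport or dynamical gravity. It would be interesting to see whether unequal weights can also accommodate the parity-violating coefficients of [4].

## A Details on the odd terms

We use the identities
$$
\begin{gathered}
\nabla\cdot\tilde v=-\Omega,\qquad \nabla\times v_\perp=\partial_z\tilde v+h\Omega,\qquad \nabla\times(v_zh)=-\tilde\nabla v_z,\\
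j_\perp=\partial_z\tilde H-\tilde\nabla H_z,\qquad \nabla\cdot\tilde H=-j_z,\qquad \nabla\cdot j_\perp=-\partial_zj_z,\\
h\times\tilde\nabla f=-\nabla_\perp f,\qquad \nabla\times\nabla_\perp f=-\nabla\times(h\,\partial_zf),\qquad \nabla_\perp^2\tilde v=\tilde\nabla(\nabla_\perp\cdot v)-\nabla_\perp\Omega .
\end{gathered}
$$

**General form.** An odd, axially symmetric, second-order spatial operator on $v$ has three transverse structures and two that mix $v_\perp$ with $v_z$. These are the terms $c_1,\dots,c_5$.

The odd terms in $\mathcal Q_a$ are $\tilde\nabla\nu_A$, $\tilde\nabla H_z$, $\partial_z\tilde H$ and $j_zh$. Their divergences vanish or are proportional to $\partial_zj_z$.

The odd terms in $e$ are $\nabla_\perp f$ and $h\,\partial_zf$ for $f\in\{\nu_A,H_z\}$, together with $\partial_zH_\perp$ and $h\,\nabla_\perp\cdot H$. We eliminate the last of these from the Landau frame using the ideal constraint $\nabla\cdot B=0$. Since $\partial_zH_\perp=\nabla_\perp H_z-\tilde j$, the curls of the others take the form (4.5).

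**Symmetry.** Integration by parts gives the following pairs of mutually adjoint operators. The label before each colon indicates the equation in which the term appears.

| Operator | Adjoint |
|---|---|
| $R_v:\ \tilde\nabla(\nabla_\perp\cdot v)$ | $R_v:\ \nabla_\perp\Omega$ |
| $R_v:\ \tilde\nabla\partial_zv_z$ | $R_v:\ h\,\partial_z\Omega$ |
| $R_v:\ \tilde\nabla\dot\nu_A$ | $R_A:\ \dot\Omega$ |
| $R_v:\ \hat m\,\partial_tj$ | $R_H:\ -\nabla\times(\hat m\dot v)$ |
| $R_A:\ \partial_zj_z$ | $R_H:\ -\nabla\times(h\,\partial_z\nu_A)$ |

The terms $c_3$ and $r$ are anti-self-adjoint, and the adjoint of the $g''$ term does not occur in (4.5). Weighting $R_\phi$ by $\kappa$ gives (4.6).

**Transformations.** Rows T1 and T5 follow from
$$
(\mathcal I_v)_\perp=w\dot v_\perp+\sum_An_A\nabla_\perp\nu_A+\rho\tilde j,\qquad (\mathcal I_v)_z=w_\parallel\dot v_z+\sum_An_A^\parallel\partial_z\nu_A .
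$$
Row T6 follows from $\nabla\cdot\tilde{\mathcal I}_v=-w\dot\Omega+\rho\,\partial_zj_z$.

A shift $\delta v=(m/w)\tilde\nabla f$ adds $m\tilde\nabla\dot f$ to $R_v$, nothing to $R_A$, and $(m\rho/w)\nabla\times(h\,\partial_zf)$ to $R_H$. This gives T4.

In T2 we have $(\mu/\rho)(\mathcal I_H)_\perp=\dot H_\perp-\mu\partial_zv_\perp$. The shift and the substitution together add to $R_v$ the terms
$$
m\,\partial_t(-j_\perp+j_zh)+m\mu\,(\partial_z^2\tilde v-h\,\partial_z\Omega).
$$

In T3 the shift is $\delta B=m_\perp(\partial_z\tilde v+h\Omega)-m_\parallel\tilde\nabla v_z$. By (2.2), $R_v$ gains
$$
\nabla_\perp\delta p+h\,\partial_z\delta p_\parallel-\mu\,\partial_z\delta B_\perp-\mu h\,\nabla\cdot\delta B_\perp ,
$$
which yields the stated increments.

In T7, the shift adds $\hat m\,\partial_tj$ to $R_v$ and $\mathcal CW^{-1}\hat mj$ to $R_\phi$. The substitution adds $-\nabla\times(\hat m\dot v+\hat mW^{-1}\mathcal C^*\phi)$ to $R_H$. The two contributions to $r$ are $\pm\rho m_\perp/w$ and cancel, and the remaining terms are those in the table.

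## B Equilibria at finite velocity

That causality promotes rest-frame stability to all inertial frames is known in general [7, 18]. We give the short argument for our system, following the standard one for hyperbolic polynomials [19].

Write $F(\zeta)=\det\mathsf P=\det(\mathsf L-\mathsf S)(\zeta)$, where $\zeta=(\lambda,ik)$ is now an arbitrary complex covector. Call a real covector $\eta$ positive if $\eta_0>|\vec\eta|$. A mode that grows in some inertial frame has $\mathrm{Re}\,\zeta$ positive. It can therefore be written as $\zeta=i\xi+\gamma e_0+\eta$, with $\xi$ real, $e_0=(1,0)$, $\gamma>0$ and $\eta$ positive.

Consider the polynomial $z\mapsto F(i\xi+\gamma e_0+z\eta)$. Its leading coefficient is $\det(-\mathsf S(\eta))$, which is nonzero by (C2). It has no imaginary roots, by rest-frame stability. The number of its roots with $\mathrm{Re}\,z>0$ is therefore independent of $\gamma>0$.

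As $\gamma\to\infty$, the ratios $z/\gamma$ tend to the roots $s$ of $\det\mathsf S(e_0+s\eta)$. Each such $s$ is a root of a real quadratic polynomial $-\langle\Lambda\mathsf S(e_0+s\eta)\rangle$. This polynomial has positive leading coefficient, is positive for $s\ge0$, and is nonpositive at $s=-1/\eta_0$. Its roots are thus real and negative.

It follows that no root has $\mathrm{Re}\,z>0$, and taking $z=1$ gives $F(\zeta)\neq0$. A mode that neither grows nor decays has $\mathrm{Re}\,\zeta=0$ in every frame. By (3.2), this requires $\zeta=0$.

## C Nonlinear evolution

We use two standard results [20]. First, consider a quasilinear first-order system on $\mathbb R^3$ with smooth coefficients, for which $U=0$ is a solution. Suppose it has a positive definite symmetriser that is smooth in $U$ and in the unit wave vector. Then data in $H^\sigma$, with $\sigma>5/2$, give a unique local solution continuous in $H^\sigma$. Second, a linear system obeys an $L^2$ energy estimate if it has such a symmetriser, its principal coefficients and symmetriser are Lipschitz in spacetime, and its remaining coefficients are bounded.

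Conditions (C1)–(C3) persist on a neighbourhood of our compact set of states.

**An extended system.** At each point, the second-order terms of (2.1) are those of the linearised equations around the local state. All other terms are smooth functions of $(\Psi,\partial\Psi)$. Let $R_v$ and $R_\phi$ now denote the corresponding projections of the nonlinear equations. Set
$$
D=u\cdot\partial,\qquad \vartheta=(g^{\mu\nu}+u^\mu u^\nu)\partial_\mu(\rho h_\nu).
$$
The scalar $\vartheta$ is the covariant version of $\nabla\cdot B$. By (4.3),
$$
R_c\equiv u_\nu\partial_\mu J^{\mu\nu}=\kappa\tau D\vartheta+f_c(\Psi,\partial\Psi).
$$
We introduce an auxiliary scalar $z$, equal to $\vartheta$ initially, and solve
$$
R_v+\frac\mu\kappa hR_c=0,\qquad R_\phi=\alpha\tau\chi\big(0,\nabla(\vartheta-z)\big),\qquad \kappa\tau Dz+f_c=0. \tag{C.1}
$$
Here $\nabla$ is the gradient orthogonal to $u$. Every solution of (2.1) solves (C.1) with $z=\vartheta$.

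**Existence and uniqueness.** The second derivatives of $\Psi$ in (C.1) have exactly the symbol $\mathsf S$. Multiply the first two equations by $\Lambda$ and by the transpose of the linear map $\delta\Psi\mapsto\psi$. With $\hat D=D/u^0$, they become
$$
\mathcal G\hat D^2\Psi+\mathcal M^i\partial_i\hat D\Psi-\mathcal K^{ij}\partial_i\partial_j\Psi+Z^i\partial_iz=f(\Psi,\partial\Psi).
$$
The matrices $\mathcal G,\mathcal M^i,\mathcal K^{ij}$ are symmetric by (C1). We have $\mathcal G>0$ by (C2), since $dt$ is timelike. For spatial $\xi\neq0$ we have $\mathcal K(\xi)=\mathcal K^{ij}\xi_i\xi_j>0$ by (C3), since this is the symbol on a covector orthogonal to $u$.

Introduce $\pi=\hat D\Psi$ and $p_i=\partial_i\Psi$, and evolve $p_i$ by
$$
\hat Dp_i=\partial_i\pi-\Big(\frac{\partial(u^j/u^0)}{\partial\Psi}\,p_i\Big)p_j .
$$
The difference $p_i-\partial_i\Psi$ then obeys a homogeneous transport equation and remains zero. We obtain a first-order system for $(\Psi-\Psi_0,\pi,p_i,z)$.

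For $|\xi|=1$, define
$$
P=\mathcal K(\xi)^{-1}\big(\mathcal K^{ij}\xi_ip_j-Z^i\xi_iz\big).
$$
With frozen coefficients, the principal part of the system reads
$$
\hat DP=i\pi,\qquad \mathcal G\hat D\pi=-i\mathcal M^i\xi_i\pi+i\mathcal K(\xi)P,\qquad \hat D(p_j-\xi_jP)=\hat Dz=\hat D\Psi=0 .
$$
It conserves the form
$$
\pi^\dagger\mathcal G\pi+P^\dagger\mathcal K(\xi)P+\sum_j|p_j-\xi_jP|^2+|z|^2+|\Psi-\Psi_0|^2 ,
$$
which is positive definite and smooth. This is the required symmetriser. Taking $\sigma=s-1$ gives a unique local solution of (C.1).

**Propagation of the constraint.** Let $\varsigma=\vartheta-z$. Eqs. (C.1) imply $R_c=\kappa\tau D\varsigma$, and hence
$$
\partial_\mu J^{\mu\nu}=\tau\big(-\kappa u^\nu u^\mu+\alpha\chi_H^{\nu\mu}\big)\partial_\mu\varsigma . \tag{C.2}
$$
The left-hand side has identically vanishing divergence. So $\varsigma$ obeys a homogeneous wave equation, which is subluminal because $\alpha\chi_H\le\mathbb 1$ and $\kappa>1$.

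Initially $\varsigma=0$. The constraint $\partial_iJ^{i0}=0$ and the time component of (C.2) give $\partial_t\varsigma=0$ initially as well. Hence $\varsigma$ vanishes identically, and (C.1) reduces to (2.1).

**Domain of dependence.** Let $\varphi(x)$ be smooth and bounded, with $\sup|\nabla\varphi|<1$, with $\{\varphi\ge0\}$ compact, and with $\sup\varphi$ smaller than the existence time. Suppose that two solutions have the same data near $\{\varphi\ge0\}$.

Their difference obeys a homogeneous linear system with the principal part above, Lipschitz principal coefficients and bounded lower-order coefficients. Extend the difference by zero to $t<0$, and freeze the coefficients at their initial values there. The extension solves the linear system in the region $t'\equiv t-\varphi(x)\le0$, and vanishes for sufficiently negative $t'$.

Since $dt'$ is timelike, (C2) and (C3) provide the same reduction and symmetriser for the slices of constant $t'$. The $L^2$ estimate shows that the difference vanishes for $t'\le0$. Such regions exhaust the interior of the domain of dependence of the set where the data agree. This proves part (c).
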